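\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\Prob}[1]{\Pr\nolimits_{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Uniqueness and Sharp Stability of the\\
Future-Record Model of Everettian Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baxter recently extended Everettian probability from an observer's
continuations to all decoherent physical records, postulating the Born law on
both domains \citep{Baxter2026b}. Here I derive both laws from a consistency
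condition between two records, and determine how far they can fail when the
condition holds only approximately. Suppose that forming either of two
\(n\)-valued records may shift the probabilities of the other, and that the
largest shifts in the two directions sum to \(\eps\). For \(n\ge3\), each law
is then within \((n-1)\eps/(n-2)\) of the Born law in total variation. No
continuity, symmetry, or functional form is assumed. The constant is optimal,
and I find the optimum for every pair of record sizes. A version that assigns
probabilities only to survivors recovers the unconditional weight of a lethal
outcome.
\end{abstract}

\section{The future-record model and its postulates}
\label{sec:postulates}

\citet{Baxter2026a} takes Everettian probability to concern the record carried
by each of an observer's successors. Because an outcome may leave no
successor, a difficulty pressed by \citet{Baker2007}, he later enlarged the
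sample space to include every decoherent physical record
\citep{Baxter2026b}. This note proves that the resulting law is the only one
consistent with the formation of further records, and gives the optimal
quantitative form of that statement.

Let \(I\) be a finite set of record values with orthogonal projectors
\(\Pi_i\), and let \(w_i=\langle\Psi\rvert\Pi_i\ket{\Psi}\) be their Born
weights. Write \(X_O\) for the value carried by a later observer and \(X_R\)
for the value of the physical record. For experiments that the observer
survives on every outcome, Baxter postulates
\begin{equation}
  \Prob{O}(X_O=i)=w_i.
  \label{eq:observer-law}
\end{equation}
He then assumes that observers make no difference to the actuality or the
probability of a record, and postulates for all experiments that
\begin{equation}
  \Prob{R}(X_R=i)=w_i.
  \label{eq:record-law}
\end{equation}
His result is that the first model is a restriction of the second.

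This exhibits one extension. Its rivals, such as a law that discounts lethal
outcomes or favors populous ones, are excluded by assumption, and the form of
Equation~\eqref{eq:observer-law} is assumed as well. To assess the rivals, we
need a setting in which both laws are unknown.

\section{The two-record model}
\label{sec:model}

The condition I use is that making a second record should leave the
probabilities of the first unchanged. Exact conditions of this kind are
familiar. \citet{Barnum2003} recasts the argument of \citet{Zurek2003} as
no-signalling in both directions, with continuity as a further premise.
\citet{Short2023} needs no continuity, but uses infinitely many worlds and
operations that exchange and merge them. Related derivations appeal to
rational choice \citep{Wallace2009}, self-location
\citep{SebensCarroll2018}, steering \citep{TorresAlegre2025}, and refinement
of record sectors \citep{Lela2026}. The exact case of
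Theorem~\ref{thm:stability} below belongs to this family.

Less is known when the conditions are approximate. \citet{Aaronson2005} and
\citet{Bao2016} quantify the signalling produced by changing the exponent in
the Born rule. The closest result I know is due to
\citet[Appendix~B]{Bakr2026}, who shows that a normalized probability function
\(f\) of one scalar weight, if additive up to an error \(\delta\), satisfies
\(\lvert f(x)-x\rvert\le2\delta\). Here I allow arbitrary dependence on the
state and find the exact trade-off between signalling and departure from the
Born law.

Consider a laboratory, the memory of a witness, and an infinite-dimensional
environment, with Hilbert space
\(\mathcal H_R\otimes\mathcal H_O\otimes\mathcal H_E\). The laboratory has
orthonormal states \(\ket{\varnothing}\) and \(\ket{i}\), \(i\in I\). The
first is its ready state. The others describe it after an outcome, together
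with any occupants, living or dead. The witness always survives, and her
memory has orthonormal states \(\ket{\varnothing}\) and \(\ket{k}\),
\(k\in K\). I call the laboratory and the memory \emph{registers}, and put
\begin{equation}
  n=\lvert I\rvert\ge2,\qquad m=\lvert K\rvert\ge2.
\end{equation}
Either register, or both, may hold a record. This gives \emph{record states},
\emph{observer states}, and \emph{joint states}, respectively:
\begin{equation}
\begin{aligned}
  \ket{\psi}&=\sum_{i}\sqrt{w_i}\,\ket{i}\ket{\varnothing}\ket{e_i},\\
  \ket{\phi}&=\sum_{k}\sqrt{v_k}\,\ket{\varnothing}\ket{k}\ket{f_k},\\
  \ket{\Xi}&=\sum_{i,k}\sqrt{\gamma_{ik}}\,\ket{i}\ket{k}\ket{g_{ik}}.
\end{aligned}
\label{eq:states}
\end{equation}
In each sum the weights are nonnegative and total one, and the environment
vectors are orthonormal. I write \(w(A)=\sum_{i\in A}w_i\), and similarly
\(v(B)\). So far these numbers are only squared norms.

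A \emph{step} fills the blank register without acting on the other. It is
either a unitary on \(\mathcal H_O\otimes\mathcal H_E\) taking a record state
to a joint state, or a unitary on \(\mathcal H_R\otimes\mathcal H_E\) taking
an observer state to a joint state. With an arrow denoting the existence of a
step,
\begin{equation}
\begin{aligned}
  \psi\longrightarrow\Xi
  &\quad\Longleftrightarrow\quad
  \textstyle\sum_k\gamma_{ik}=w_i\ \text{ for all } i,\\
  \phi\longrightarrow\Xi
  &\quad\Longleftrightarrow\quad
  \textstyle\sum_i\gamma_{ik}=v_k\ \text{ for all } k.
\end{aligned}
\label{eq:steps}
\end{equation}
In the first line, the condition is necessary because the unitary commutes
with the projector onto each \(\ket{i}\). For sufficiency, consider the
assignment
\begin{equation}
  \ket{\varnothing}\ket{e_i}\longmapsto
  \sum_k\sqrt{\gamma_{ik}/w_i}\,\ket{k}\ket{g_{ik}}
  \qquad(w_i>0).
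\end{equation}
It maps one finite orthonormal family onto another, so it extends to a
unitary, and that unitary takes \(\psi\) to \(\Xi\). The second line is
symmetric.\footnote{Equation~\eqref{eq:steps} is the only dynamical fact used
below. It also holds for nonorthogonal unit environment vectors if a step may
be controlled by the existing record, since a separate unitary can then be
chosen for each value. With that definition of a step, the results do not
require exact decoherence.}

A \emph{law} assigns to each state in Equation~\eqref{eq:states} a probability
distribution on its values: \(\Prob{\psi}\) on \(I\), \(\Prob{\phi}\) on
\(K\), or \(\Prob{\Xi}\) on \(I\times K\). The only restriction is that a
value of weight zero has probability zero. A law may be discontinuous, and may
depend on the labels, the environment vectors, and who is alive in each
outcome.

The \emph{drifts} of a law are the largest changes that steps produce in the
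probabilities of an existing record:
\begin{equation}
\begin{aligned}
  \eps_R&=\sup_{\psi\to\Xi,\;A\subseteq I}
    \bigl\lvert\Prob{\Xi}(A\times K)-\Prob{\psi}(A)\bigr\rvert,\\
  \eps_O&=\sup_{\phi\to\Xi,\;B\subseteq K}
    \bigl\lvert\Prob{\Xi}(I\times B)-\Prob{\phi}(B)\bigr\rvert.
\end{aligned}
\label{eq:drift}
\end{equation}
The \emph{total drift} is \(\eps=\eps_R+\eps_O\). Since a step does not touch
the register in question, drift measures signalling into that register. The
\emph{deviations} of a law are its largest total variation distances from
Baxter's two postulates:
\begin{equation}
  \delta_R=\sup_{\psi,A}\bigl\lvert\Prob{\psi}(A)-w(A)\bigr\rvert,
  \qquad
  \delta_O=\sup_{\phi,B}\bigl\lvert\Prob{\phi}(B)-v(B)\bigr\rvert.
  \label{eq:deviation}
\end{equation}
Passing to the complementary event reverses the sign of each difference, so
the absolute values can be dropped. The Born law, which sets all probabilities
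equal to the weights, has no drift by Equation~\eqref{eq:steps}.

\section{Uniqueness and stability of the record law}
\label{sec:stability}

A record state and an observer state can always be carried to a common joint
state. This allows their probabilities to be compared.

\begin{lemma}
\label{lem:comparison}
Let \(\psi\) be a record state, \(\phi\) an observer state, \(A\subseteq I\),
and \(B\subseteq K\). If \(w(A)\le v(B)\), then
\begin{equation}
  \Prob{\psi}(A)\le\Prob{\phi}(B)+\eps.
\end{equation}
The same holds with the two registers exchanged.
\end{lemma}

\begin{proof}
Divide \([0,1)\) into consecutive intervals of lengths \(w_i\), placing those
with \(i\in A\) first. Divide it again into intervals of lengths \(v_k\),
placing those with \(k\in B\) first. Let \(\gamma_{ik}\) be the length of the
overlap of interval \(i\) with interval \(k\). Then \(\gamma\) has row sums
\(w\) and column sums \(v\), and it vanishes on \(A\times(K\setminus B)\). By
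Equation~\eqref{eq:steps}, a joint state \(\Xi\) with these weights is reached
from both \(\psi\) and \(\phi\). Values of weight zero have no probability, so
\[
  \Prob{\psi}(A)-\eps_R
  \le\Prob{\Xi}(A\times K)
  \le\Prob{\Xi}(I\times B)
  \le\Prob{\phi}(B)+\eps_O.
\]
The argument is symmetric in the registers.
\end{proof}

The next task is to find, among only \(m\) values, many events that have a
prescribed weight and cover the values almost evenly. Wrapping intervals
around a circle does this for every weight, rational or not.\footnote{A
similar device underlies systematic sampling \citep{Madow1949}. For \(m=3\)
the argument is a form of the doubling method of \citet{Hyers1941}, which
\citet{Bakr2026} also applies modulo one.}

\begin{theorem}
\label{thm:stability}
Every law satisfies
\begin{equation}
  \delta_R\le\eps+\frac{\delta_O}{m-1},
  \qquad
  \delta_O\le\eps+\frac{\delta_R}{n-1}.
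  \label{eq:tradeoff}
\end{equation}
Consequently, unless \(n=m=2\),
\begin{equation}
  \boxed{
  \delta_R\le\frac{m(n-1)}{nm-n-m}\,\eps,
  \qquad
  \delta_O\le\frac{n(m-1)}{nm-n-m}\,\eps.}
  \label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
Fix \(\psi\) and \(A\), and put \(x=w(A)\). If \(x\) is \(0\) or \(1\), then
\(\Prob{\psi}(A)=x\), so suppose that \(0<x<1\).

On the circle \(\mathbb R/\mathbb Z\), mark the points
\(0,x,2x,\dots,(m-1)x\). They cut the circle into at most \(m\) half-open
arcs. Label these arcs with distinct elements of \(K\), let \(v_k\) be the
length of arc \(k\), and set \(v_k=0\) for unused labels. Fix one observer
state \(\phi\) with weights \(v\).

For \(\ell=1,\dots,m-1\), the image of \([(\ell-1)x,\ell x)\) on the circle
has marked endpoints and is therefore a union of arcs. Its set of labels
\(B_\ell\) has \(v(B_\ell)=x\). Write
\begin{equation}
  (m-1)x=s+y,\qquad s\in\mathbb Z,\quad 0\le y<1.
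\end{equation}
The point \(y\) is marked, so \([0,y)\) is also a union of arcs, possibly
empty. Its set of labels \(C\) has \(v(C)=y\). Laid end to end, the \(m-1\)
intervals go around the circle \(s\) times and then cover \([0,y)\). Hence a
used label lies in exactly \(s+1\) of the sets \(B_\ell\) if it belongs to
\(C\), and in exactly \(s\) otherwise. Unused labels have probability zero, so
\begin{equation}
  \sum_{\ell=1}^{m-1}\Prob{\phi}(B_\ell)
  =s+\Prob{\phi}(C)
  \le s+y+\delta_O
  =(m-1)x+\delta_O.
  \label{eq:winding}
\end{equation}
Lemma~\ref{lem:comparison} gives
\(\Prob{\psi}(A)\le\Prob{\phi}(B_\ell)+\eps\) for every \(\ell\). Averaging
over \(\ell\) yields
\[
  \Prob{\psi}(A)-x\le\eps+\frac{\delta_O}{m-1}.
\]
Taking the supremum proves the first inequality in
Equation~\eqref{eq:tradeoff}. Exchanging the registers proves the second.

Substituting the second inequality into the first gives
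\[
  \Bigl(1-\frac{1}{(n-1)(m-1)}\Bigr)\delta_R\le\frac{m}{m-1}\,\eps.
\]
The number \((n-1)(m-1)-1=nm-n-m\) is positive unless \(n=m=2\). Dividing
gives the bound on \(\delta_R\), and the bound on \(\delta_O\) is symmetric.
\end{proof}

Thus, provided that one register has at least three values, distributions on
record and observer states belong to a law without drift if and only if they
obey Equations~\eqref{eq:observer-law} and~\eqref{eq:record-law}. In
particular, it follows that the probability of a record is independent of who
occupies the laboratory.

The constants in Equation~\eqref{eq:main} never exceed \(4\), however many
outcomes there are. For \(n=m\) both equal \((n-1)/(n-2)\). The constant for
\(\delta_R\) is at most \(3\) when \(m\ge3\), and tends to \(1\) as \(m\)
grows.\footnote{A direct reduction to the scalar case loses more. By
Lemma~\ref{lem:comparison}, the probabilities of all one-register events of
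weight \(x\) lie within \(\eps\) of a single number \(f(x)\). A register with
three values shows that \(f\) is additive up to \(3\eps\), and Bakr's bound
then gives a deviation of at most \(7\eps\).}

\section{The least drift of a rival law}
\label{sec:optimal}

I now show that these constants cannot be lowered. The first stage solves a
more general problem: given proposed probabilities for physical records and
for observers, how consistently can they be combined?

A \emph{record rule} \(P\) assigns to each weight vector \(w\) a distribution
\(P_w\) on \(I\) that vanishes outside \(\supp w\). An \emph{observer rule}
\(Q\) likewise assigns a distribution \(Q_v\) on \(K\). A law \emph{extends}
the pair if \(\Prob{\psi}=P_w\) and \(\Prob{\phi}=Q_v\) for all record and
observer states. Define
\begin{equation}
  \Delta(P,Q)=\sup\bigl\{P_w(A)-Q_v(B):w(A)\le v(B)\bigr\},
  \label{eq:delta}
\end{equation}
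where \(w,v,A,B\) all vary. Empty events show that \(\Delta\ge0\).

\begin{theorem}
\label{thm:extension}
The least total drift of a law extending \(P\) and \(Q\) is
\(\Delta=\Delta(P,Q)\). For every \(\theta\in[0,1]\), it is attained by a law
with \(\eps_R=(1-\theta)\Delta\) and \(\eps_O=\theta\Delta\).
\end{theorem}

The construction adapts the finite case of the coupling theorem of
\citet{Strassen1965}. I use the fact that, in a finite network, the greatest
value of a flow equals the least capacity of a cut
\citep{FordFulkerson1956}.

\begin{proof}
Lemma~\ref{lem:comparison} gives \(\eps\ge\Delta\) for every extension. For
the converse, fix a joint state \(\Xi\) whose weights \(\gamma\) have row sums
\(w\) and column sums \(v\). Join a source to each \(i\) with capacity
\(P_w(i)\), and join each \(k\) to a sink with capacity \(Q_v(k)\). Join \(i\)
to \(k\) with infinite capacity whenever \(\gamma_{ik}>0\).

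For \(A\subseteq I\), let \(N(A)\subseteq K\) be its set of neighbors. All the
weight in the rows \(A\) lies in the columns \(N(A)\), so
\(w(A)\le v(N(A))\). Consider a cut of finite capacity, and let \(A\) be the
part of \(I\) on its source side. Then \(N(A)\) is also on that side, and the
capacity is at least
\[
  1-P_w(A)+Q_v(N(A))\ge1-\Delta.
\]
A maximal flow therefore gives a nonnegative matrix \(F\), supported in
\(\supp\gamma\), with row sums at most \(P_w\), column sums at most \(Q_v\),
and total mass \(1-t\), where \(0\le t\le\Delta\).

The residuals
\[
  a_i=P_w(i)-\sum_kF_{ik},\qquad b_k=Q_v(k)-\sum_iF_{ik}
\]
are nonnegative vectors of mass \(t\). If \(a_i>0\), then \(w_i>0\), so row
\(i\) meets \(\supp\gamma\). Hence there is a nonnegative matrix \(G\)
supported in \(\supp\gamma\) with row sums \(a\). Similarly, there is such a
matrix \(G'\) with column sums \(b\). Set
\begin{equation}
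  \Prob{\Xi}=F+\theta G+(1-\theta)G'.
\end{equation}
This is a probability distribution supported in \(\supp\gamma\). Its row
marginal differs from \(P_w\) by \((1-\theta)(a'-a)\), where \(a'\) is the
vector of row sums of \(G'\). Both \(a\) and \(a'\) are nonnegative with mass
\(t\), so the difference on any event is at most \((1-\theta)t\) in absolute
value. In the same way, the column marginal differs from \(Q_v\) by at most
\(\theta t\).

By Equation~\eqref{eq:steps}, every record state leading to \(\Xi\) has
weights \(w\), and every observer state leading to it has weights \(v\).
Making the construction for each \(\Xi\) thus gives
\(\eps_R\le(1-\theta)\Delta\) and \(\eps_O\le\theta\Delta\). Both are
equalities because \(\eps\ge\Delta\).
\end{proof}

The extremal rules give a fixed allowance to each value of positive weight
and share out the remainder in proportion to weight.

\begin{theorem}
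\label{thm:sharp}
Let \(0\le d_R\le1-1/n\) and \(0\le d_O\le1-1/m\). Among laws with
\(\delta_R=d_R\) and \(\delta_O=d_O\), the least total drift is
\begin{equation}
  \max\Bigl\{d_R-\frac{d_O}{m-1},\;d_O-\frac{d_R}{n-1}\Bigr\}.
  \label{eq:least-drift}
\end{equation}
Unless \(n=m=2\), there are laws with arbitrarily small positive drift that
attain both bounds in Equation~\eqref{eq:main}. If \(n=m=2\), there is a law
with \(\eps=0\) and \(\delta_R=\delta_O=1/2\).
\end{theorem}

\begin{proof}
The lower bound is Equation~\eqref{eq:tradeoff}. To attain it, put
\(\alpha=d_R/(n-1)\le1/n\) and \(\beta=d_O/(m-1)\le1/m\). On values of
positive weight, define
\begin{equation}
  P_w(i)=\alpha+\bigl(1-\alpha\lvert\supp w\rvert\bigr)w_i,
  \qquad
  Q_v(k)=\beta+\bigl(1-\beta\lvert\supp v\rvert\bigr)v_k.
\end{equation}
If \(x=w(A)\) lies strictly between \(0\) and \(1\), then
\begin{equation}
  \alpha+(1-n\alpha)x\;\le\;P_w(A)\;\le\;(n-1)\alpha+(1-n\alpha)x.
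  \label{eq:envelope}
\end{equation}
The lower bound holds because \(A\) meets \(\supp w\) and
\(\lvert\supp w\rvert\le n\). The upper bound is the lower bound applied to
the complement of \(A\). It implies \(P_w(A)-x\le(n-1)\alpha\), and it is an
equality when \(w\) has full support and \(\lvert A\rvert=n-1\). Letting
\(x\to0\) in that case shows that \(\delta_R=(n-1)\alpha=d_R\). Likewise
\(\delta_O=d_O\).

Now let \(x=w(A)\le v(B)\). If \(x=0\) or \(v(B)=1\), then
\(P_w(A)-Q_v(B)\le0\). Otherwise Equation~\eqref{eq:envelope} and its analogue
for \(Q\) apply. Since \(1-m\beta\ge0\), they give
\[
  P_w(A)-Q_v(B)
  \le(n-1)\alpha+(1-n\alpha)x-\beta-(1-m\beta)x.
\]
The right side is affine in \(x\). Its values at \(x=0\) and \(x=1\) are
\((n-1)\alpha-\beta\) and \((m-1)\beta-\alpha\), the two entries in
Equation~\eqref{eq:least-drift}. Their sum is nonnegative, so their maximum is
too. That maximum therefore bounds \(\Delta(P,Q)\), and
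Theorem~\ref{thm:extension} supplies the required law.

Finally, take \(\alpha=\lambda/n\) and \(\beta=\lambda/m\), with
\(0<\lambda\le1\). Then
\begin{equation}
  \delta_R=\lambda\,\frac{n-1}{n},\qquad
  \delta_O=\lambda\,\frac{m-1}{m},\qquad
  \eps=\lambda\,\frac{nm-n-m}{nm},
\end{equation}
which proves the remaining claims.
\end{proof}

The exception for two binary registers parallels the two-dimensional exception
to the theorem of \citet{Gleason1957}.

\section{The record law from survivors alone}
\label{sec:survivors}

\citet{Baxter2026b} concedes that his extension will not persuade someone who
thinks that records need subjects. Such a critic may refuse to assign any
probability to an outcome without an observer. Theorem~\ref{thm:stability}
can nevertheless be applied inside the domain that the critic accepts.

Let both registers now be memories of a single subject. The first holds a
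value in a set \(I\) of outcomes that she survives, and the second has three
values. Consider states
\begin{equation}
  \sqrt{u}\,\ket{\zeta}+\sqrt{1-u}\,\ket{\chi},\qquad 0<u\le1,
\end{equation}
where \(\zeta\) has one of the forms in Equation~\eqref{eq:states}, and
\(\chi\) is a unit vector in an orthogonal sector in which she has no
continuation. A \emph{survivor law} assigns to each such state a distribution
on the values of positive weight in \(\zeta\). Steps act on \(\zeta\) as
before and leave the other sector fixed, so they neither kill nor revive
anyone.

For fixed \(u\) and \(\chi\), a survivor law is a law in the sense of
Section~\ref{sec:model}. Suppose that its total drift is at most \(\eps\) for
all \(u\) and \(\chi\). When \(\zeta\) is a record state,
Equation~\eqref{eq:main} with \(m=3\) gives
\begin{equation}
  \Bigl\lvert\Prob{O}(X_O\in A)-\frac{W(A)}{u}\Bigr\rvert\le3\eps,
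  \qquad A\subseteq I.
  \label{eq:survivor}
\end{equation}
Here \(X_O\) is the value of the first memory, and \(W(A)\) is the Born weight
of \(A\) in the whole state. Without drift, the survivor law is therefore the
Born law conditioned on survival.

The unconditional weights can also be recovered. Take an experiment whose
survival outcomes form a set \(J\), with weights \(w_i\) and total weight
\(p>0\). Precede it with an equal-weight quantum coin toss. On one result, run
the experiment. On the other, omit it and give the subject a control record
\(c\). In this controlled experiment, \(I=J\cup\{c\}\). Define
\begin{equation}
  \pi(A)=\frac{\Prob{O}(X_O\in A)}{\Prob{O}(X_O=c)}
  \quad(A\subseteq J),
  \qquad
  \pi(D)=1-\pi(J),
  \label{eq:odds}
\end{equation}
where \(D\) stands for the lethal outcomes taken together.

\begin{theorem}
\label{thm:survivor}
If \(\eps<1/6\), then \(\pi\) is well defined, and for every \(A\subseteq J\),
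\begin{equation}
  \lvert\pi(A)-w(A)\rvert\le\frac{12\eps}{1-6\eps},
  \qquad
  \lvert\pi(D)-(1-p)\rvert\le\frac{12\eps}{1-6\eps}.
\end{equation}
\end{theorem}

\begin{proof}
In the controlled experiment, \(W(A)=w(A)/2\), \(W(\{c\})=1/2\), and
\(u=(1+p)/2\). Put \(z=1/(1+p)\ge1/2\). By Equation~\eqref{eq:survivor}, the
denominator \(z'\) in Equation~\eqref{eq:odds} is within \(3\eps\) of \(z\),
and the numerator \(y'\) is within \(3\eps\) of \(w(A)z\). Hence
\(z'\ge1/2-3\eps>0\), and
\[
  \lvert y'-w(A)z'\rvert
  \le\lvert y'-w(A)z\rvert+w(A)\lvert z-z'\rvert\le6\eps.
\]
Division by \(z'\) gives the first bound. The second is the case \(A=J\).
\end{proof}

At \(\eps=0\), the function \(\pi\) gives exactly Baxter's record law on
\(J\cup\{D\}\), although Equation~\eqref{eq:odds} mentions only probabilities
of records that a living subject carries. The critic can dispute whether
\(\pi(D)\) should be called a chance, but the critic's own probabilities fix
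its value. The error bound is independent of \(p\) and of the number of
outcomes.

The control also bears on Baxter's choice of \(w_i\) as the likelihood of a
survivor's record. Let \(\eps=0\), and let hypotheses \(H\) assign weights
\(w_i^H\) with survival totals \(p_H>0\). Suppose that the likelihoods \(L_H\)
in the controlled experiment equal the survivor probabilities times a positive
factor that may depend on \(H\). Then
\begin{equation}
  L_H(i)=w_i^H\,L_H(c),\qquad i\in J.
\end{equation}
If a subject for whom the experiment was never run learns nothing about \(H\),
then \(L_H(c)\) is constant, and the Bayes factor for record \(i\) is
\(w_i^H/w_i^{H'}\), as Baxter proposes. Using the survivor probabilities
unadjusted would violate that premise, since it gives \(L_H(c)=1/(1+p_H)\).

\section{Applications and limits}

\subsection{Certain survival}

\citet{Lewis2004} argues that an Everettian facing a lethal measurement should
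expect to survive it. Return to the model with an outside witness, and suppose
that this expectation is promoted to a record rule. Then \(I=\{S,D\}\), and
\(P_w(S)=1\) whenever \(w_S>0\). Whatever probabilities the witness is given,
\begin{equation}
  \eps\ge1-\frac1m.
\end{equation}
Indeed, an observer state with uniform weights has some value \(k\) of
probability at most \(1/m\). Apply Lemma~\ref{lem:comparison} with
\(w_S=1/m\), \(A=\{S\}\), and \(B=\{k\}\).

The bound is attained. If \(Q_v\) is uniform on \(\supp v\), then every event
of positive weight has probability at least \(1/m\). Thus
\(\Delta(P,Q)\le1-1/m\), and Theorem~\ref{thm:extension} applies. Even a
witness who records a single bit forces a total drift of one half.

\subsection{Weighting by observer number}

Born weight multiplied by the number of observers has been used as a measure
over observers \citep{Mallah2009}. Suppose instead that its normalization is
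offered as the probability of a physical record. If the first of two outcomes
contains \(r>1\) times as many observers as the second, then
\(P_w(1)=rw_1/(rw_1+w_2)\). At \(w_1=1/(1+\sqrt r)\), this exceeds \(w_1\) by
\((\sqrt r-1)/(\sqrt r+1)\). For \(m\ge3\), Equation~\eqref{eq:main} gives
\begin{equation}
  \eps\ge\Bigl(1-\frac2m\Bigr)\frac{\sqrt r-1}{\sqrt r+1}.
\end{equation}
No adjustment of the witness's probabilities can remove this drift.

\subsection{Repeated experiments}

For laws that treat repeated experiments as independent, a much weaker
consistency condition suffices. The reason is amplification, a phenomenon that
\citet{Aaronson2005} exploits for power laws. Regard the \(N\)-fold tensor
power of a state in Equation~\eqref{eq:states} as a state of the same kind,
with value sets \(I^N\) and \(K^N\).

\begin{corollary}
Suppose that a law is given for every pair of finite value sets, and that
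tensor powers receive the corresponding product distributions. If there is an
\(\eta<1\) such that \(\eps_R\le\eta\) and \(\eps_O\le\eta\) for every pair,
then all record and observer states have exactly their Born probabilities.
\end{corollary}

\begin{proof}
Suppose that some step changes the probability of an event \(A\) of the
existing record from \(s\) to \(t\ne s\). By Equation~\eqref{eq:steps}, there
is a step between the \(N\)-fold powers of its initial and final states.
Consider the event that the fraction of copies with value in \(A\) is closer
to \(s\) than to \(t\). By the weak law of large numbers, its probability
tends to one before the step and to zero after it. For large \(N\), the change
exceeds \(\eta\), a contradiction.

Hence \(\eps=0\) for every pair of value sets, and Theorem~\ref{thm:stability}
applies. If \(n=m=2\), apply it to tensor squares and take marginals.
\end{proof}

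Given independence, then, any departure from either of Baxter's laws allows a
step to take an event from as near certainty as we please to as near
impossibility, without touching the register that records it.

\subsection{What remains assumed}

Each premise of the two-record model is needed. If values of weight zero could
have positive probability, one fixed product distribution and its marginals
would have no drift. If probabilities could depend on which register was
filled first, as well as on the state, any two rules would extend without
drift. One would use \(P_w(i)\gamma_{ik}/w_i\) for the first order and
\(Q_v(k)\gamma_{ik}/v_k\) for the second, on \(\supp\gamma\). Both directions
of drift also matter. The condition \(\eps_R=0\) is a limited form of observer
independence, since it says that a later reading leaves a record's probability
alone. By Theorem~\ref{thm:extension} with \(\theta=1\), it places no
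constraint on either rule by itself.

The model is idealized in allowing every step in Equation~\eqref{eq:steps},
including steps that require fine control of the environment. The theorems
constrain joint states only through their marginals. To constrain a full joint
distribution, one must treat the pair as a single record and supply a further
witness. Similarly, Theorem~\ref{thm:survivor} gives the total weight of the
lethal outcomes without separating them.

Finally, I have assumed that additive probabilities are assigned, at least to
surviving observers. The results determine their values. They do not answer
the objection that Everettian probabilities have no suitable subject matter
\citep{AdlamBarandes2026}, nor do they show that unobserved records are
actual.

\section{Conclusion}

The two Born postulates of the future-record model are together equivalent to
the existence of a law under which making one record leaves the probabilities
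of another unchanged. Three values in one of the two registers are necessary
and sufficient for this equivalence. When the condition holds only
approximately, Equation~\eqref{eq:main} gives the best possible bound on the
departure from either postulate, and Equation~\eqref{eq:delta} gives the exact
least drift of any proposed pair of rules.

Baxter obtained the observer model by restricting the record model. With a
control outcome, the dependence also runs the other way: consistent
probabilities for survivors determine the unconditional weight of each
survival outcome and the total weight of death.

\end{document}
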